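\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The phase-field Willmore flow with degenerate constraints]{The phase-field Willmore flow\\ with degenerate volume and area constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase-field Willmore flow with prescribed volume and area is known to be well-posed if no admissible function is a critical point of the area functional at fixed volume. We prove global existence, with an energy identity, without this assumption. Uniqueness and regularity can only be lost at non-constant saddle points with non-zero chemical potential, and for each volume these occur for at most finitely many values of the area. Examples show that, at such values, the area multiplier can blow up in finite time and uniqueness can fail. The main step is a chain rule on the singular constraint set.
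\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vesicle is a closed lipid membrane. Its shapes at rest are modelled by minimizing a bending energy, in the simplest case the Willmore functional, among surfaces of given area and enclosed volume. In the phase-field description \cite{DLW}, the surface becomes the transition layer of an order parameter defined in a smooth bounded connected open set $\Omega\subset\RR^N$, $1\le N\le3$. With $W(r):=a(r^2-1)^2/4$, $a>0$, the volume, the area and the bending energy are represented by
\[
\overline w:=\frac1{|\Omega|}\int_\Omega w\,dx,\quad
F[w]:=\int_\Omega\Big(\frac{|\nabla w|^2}2+W(w)\Big)dx,\quad
E[w]:=\frac12\int_\Omega\mu[w]^2\,dx,
\]
where $\mu[w]:=-\Delta w+W'(w)$. The constrained $L^2$-gradient flow of $E$ is
\begin{align}
&\partial_tv=\Delta\mu-W''(v)\mu+A+B\mu,\qquad \mu=\mu[v], &&\text{in }(0,\infty)\times\Omega,\label{pf1}\\
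&\nabla v\cdot\mathbf n=\nabla\mu\cdot\mathbf n=0 &&\text{on }(0,\infty)\times\partial\Omega,\label{pf2}
\end{align}
with $v(0)=v_0$. The multipliers $A(t)$ and $B(t)$ must keep $v(t)$ in
\[
\cM_{\alpha,\beta}:=\{w\in H^2_N(\Omega):\ \overline w=\alpha,\ F[w]=\beta\},
\]
where $H^2_N(\Omega)$ consists of the $H^2$-functions with zero normal derivative. The differentials of the two constraints are linearly dependent on
\[
\cZ_{\alpha,\beta}:=\{w\in\cM_{\alpha,\beta}:\ \mu[w]\text{ is constant}\}.
\]
A function $v:I\to\cM_{\alpha,\beta}$ is called a \emph{strong solution} on a compact interval $I$ if it is bounded in $H^2(\Omega)$, $v\in H^1(I;L^2(\Omega))$, $\mu\in L^2(I;H^2_N(\Omega))$, and \eqref{pf1} holds a.e.\ for some $A,B\in L^2(I)$.

Colli and Lauren\c cot treated the volume constraint alone in \cite{CL11}. In \cite[Theorem 1.1]{CL12} they proved that each $v_0\in\cM_{\alpha,\beta}$ generates a unique global strong solution, provided that
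\begin{equation}\label{CL}
\cZ_{\alpha,\beta}=\emptyset .
\end{equation}
They also showed that \eqref{CL} holds for an open set of values of $\beta$ which contains a half-line. To our knowledge this is still the best result on \eqref{pf1}--\eqref{pf2}, and related works avoid the degeneracy as well. The area constraint is penalized in the vesicle--fluid models of \cite{CG,WX}. The theory of constrained gradient flows in \cite{Ru} assumes independent constraints. For the sharp-interface flow, \cite{RSS} uses an energy threshold to stay away from surfaces of constant mean curvature.

The aim of this paper is to find out what happens without \eqref{CL}. The set $\cM_{\alpha,\beta}$ may then have conical or worse singularities, and we shall see that the flow can run into them. We therefore use the notion of gradient flow of Rossi and Savar\'e \cite{RS}. Let $H$ be the space of $L^2$-functions with zero mean, and let $\|\cdot\|$ and $\la\cdot,\cdot\ra$ be the norm and scalar product of $L^2(\Omega)$. For $w\in\cM_{\alpha,\beta}$, let $\hat\partial E(w)$ be the set of $\xi\in H$ such that
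\[
E[y]\ge E[w]+\la\xi,y-w\ra+o(\|y-w\|)\qquad\text{as }\|y-w\|\to0,\ y\in\cM_{\alpha,\beta}.
\]
The \emph{limiting subdifferential} $\partial E(w)$ is the set of weak limits in $H$ of sequences $\xi_k\in\hat\partial E(w_k)$, where $w_k\in\cM_{\alpha,\beta}$, $\|w_k-w\|\to0$ and $\sup_kE[w_k]<\infty$. A \emph{solution} is a function $v:[0,\infty)\to\cM_{\alpha,\beta}$ such that, for each $T>0$, $v\in H^1(0,T;L^2(\Omega))$, $E[v]$ is bounded on $[0,T]$, and
\begin{equation}\label{GF}
-\partial_tv(t)\in\partial E(v(t))\qquad\text{for a.e. }t>0 .
\end{equation}
Our first result applies to every initial datum in $H^2_N(\Omega)$.

\begin{theorem}\label{th:1}
Let $\alpha,\beta\in\RR$ and $v_0\in\cM_{\alpha,\beta}$. There is a solution with $v(0)=v_0$. Every solution belongs to $\mathcal C([0,\infty);H^2(\Omega))$ and satisfies
\begin{equation}\label{EI}
E[v(t)]+\int_s^t\|\partial_tv\|^2\,dr=E[v(s)],\qquad 0\le s\le t .
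\end{equation}
It is a strong solution on each compact subinterval of the relatively open set $\cR:=\{t\ge0: v(t)\notin\cZ_{\alpha,\beta}\}$, and a.e.\ in $\cR$
\begin{equation}\label{AB}
A+B\overline\mu=\overline{W''(v)\mu},\qquad
B\|\mu-\overline\mu\|^2=\|\nabla\mu\|^2+\la W''(v)\mu,\mu-\overline\mu\ra .
\end{equation}
\end{theorem}

Only part of $\cZ_{\alpha,\beta}$ can be reached from outside. Let $\cS_{\alpha,\beta}$ be the set of $z\in\cZ_{\alpha,\beta}$ which are not constant, satisfy $\mu[z]\ne0$, and are not local minimizers of $F$ in $\{w\in H^2_N(\Omega):\overline w=\alpha\}$.

\begin{theorem}\label{th:2}
Let $\alpha\in\RR$.
\begin{enumerate}
\item[(a)] Let $v_0\in\cM_{\alpha,\beta}\setminus\cZ_{\alpha,\beta}$. All solutions starting from $v_0$ coincide up to the first time $T_*\in(0,\infty]$ at which they meet $\cZ_{\alpha,\beta}$. If $T_*<\infty$, then $v(T_*)\in\cS_{\alpha,\beta}$. In particular, if
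\begin{equation}\label{new}
\{z\in\cS_{\alpha,\beta}:\ E[z]<E[v_0]\}=\emptyset,
\end{equation}
then the solution is unique and, for every $T>0$, it is the only strong solution on $[0,T]$ and $\min_{[0,T]}\|\mu-\overline\mu\|>0$.
\item[(b)] If $v_0\in\cZ_{\alpha,\beta}$ is constant or satisfies $\mu[v_0]=0$, the only solution is $v\equiv v_0$.
\item[(c)] The set $\cZ_{\alpha,\beta}$, and hence $\cS_{\alpha,\beta}$, is empty for all but finitely many $\beta$.
\end{enumerate}
\end{theorem}

Thus, for $v_0\notin\cZ_{\alpha,\beta}$, the whole conclusion of \cite[Theorem 1.1]{CL12} holds with \eqref{new} in place of \eqref{CL}. For $N=1$ and $\alpha=0$ no restriction is left, see Remark~\ref{rem:1d}. In general, however, the exceptional values of $\beta$ cannot be dispensed with.

\begin{theorem}\label{th:3}
\leavevmode
\begin{enumerate}
\item[(a)] Assume that the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$ is simple and that $a$ is large enough. There are $(\alpha,\beta)$ and a non-empty subset of $\cM_{\alpha,\beta}\setminus\cZ_{\alpha,\beta}$, relatively open for the $H^2$-topology, such that $T_*<\infty$ and $B\notin L^1(0,T_*)$ for every $v_0$ in this subset. In particular, there is no strong solution on $[0,T_*]$ starting from $v_0$.
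\item[(b)] Let $\Omega$ be a ball. There are $a$, $(\alpha,\beta)$ and a radial $v_0\in\cZ_{\alpha,\beta}$ such that every solution starting from $v_0$ is non-radial and lies outside $\cZ_{\alpha,\beta}$ for all small $t>0$. Hence there are at least two solutions, and a continuum of them if $N\ge2$.
\end{enumerate}
\end{theorem}

We do not decide whether the solutions in (a) continue uniquely after $T_*$. Our estimates also give the large time behaviour, through a standard argument of Simon \cite{Si}; see \cite{Ru} for its general constrained form.

\begin{corollary}\label{co:4}
If a solution has, as $t\to\infty$, a cluster point $v_\infty\notin\cZ_{\alpha,\beta}$ in $L^2(\Omega)$, then it converges to $v_\infty$ in $H^2(\Omega)$, and $v_\infty$ is a steady state of \eqref{pf1}--\eqref{pf2}. For each $\alpha$ and all but finitely many $\beta$, this applies to every solution.
\end{corollary}

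The existence theory of \cite{AGS,RS} requires a chain rule for $\partial E$, and proving it at points of $\cZ_{\alpha,\beta}$ is the main difficulty. In Section~\ref{sec:prel} we reduce $F$ to an analytic function of finitely many variables. Section~\ref{sec:min} introduces the minimizing scheme and studies subgradients near $\cZ_{\alpha,\beta}$; the use of a stratification there is modelled on the finite-dimensional projection formula of \cite{BDLS}. The chain rule and Theorem~\ref{th:1} are proved in Section~\ref{sec:ex}. Sections~\ref{sec:un}, \ref{sec:sharp} and \ref{sec:lt} contain the proofs of Theorem~\ref{th:2}, Theorem~\ref{th:3} and Corollary~\ref{co:4}, respectively.

\section{Preliminaries}\label{sec:prel}

We fix $(\alpha,\beta)$ and drop these subscripts. We write $\|\cdot\|_p$ for the $L^p$-norm, $v'$ for $\partial_tv$, and $Pw:=w-\overline w$. Let $0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Neumann operator $-\Delta$ in $H$, and let $V_s$ be the associated scale of spaces, with norms $|u|_s:=\|(-\Delta)^{s/2}u\|$. Thus $V_0=H$, $|u|_1=\|\nabla u\|$, $V_2=H\cap H^2_N(\Omega)$, and $V_{-s}$ is the dual of $V_s$. For $w\in\alpha+V_2$ we set
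\begin{align*}
\nu[w]&:=P\mu[w], & L_w\varphi&:=-\Delta\varphi+P(W''(w)\varphi),\\
J[w]&:=\tfrac12|\Omega|\,\big(\overline{W'(w)}\big)^2, & g[w]&:=\overline{W'(w)}\,PW''(w).
\end{align*}
The operator $L_w$ is self-adjoint in $H$ with domain $V_2$, we have $g[w]\in V_2$, and
\begin{equation}\label{DE}
E=\tfrac12\|\nu\|^2+J,\qquad DE[w]\varphi=\la\nu[w],L_w\varphi\ra+\la g[w],\varphi\ra,\quad\varphi\in V_2 .
\end{equation}

By \cite[Lemma 2.2]{CL12}, $\|w\|_{H^2}\le C(1+\sqrt{E[w]})$ on $\alpha+V_2$. We say that $w_k\to w$ \emph{with bounded energy} if $w_k\in\cM$, $\|w_k-w\|\to0$ and $\sup_kE[w_k]<\infty$. The convergence is then weak in $H^2(\Omega)$ and strong in $H^1(\Omega)\cap\mathcal C(\overline\Omega)$. Hence $w\in\cM$, $E[w]\le\liminf E[w_k]$, and
\begin{equation}\label{DEc}
DE[w_k]\varphi_k\to DE[w]\varphi\quad\text{whenever }\varphi_k\to\varphi\text{ in }V_2 .
\end{equation}
If moreover $E[w_k]\to E[w]$, the convergence is strong in $H^2(\Omega)$. The sublevel sets of $E$ in $\cM$ are compact in $L^2(\Omega)$.

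From now on, constants may depend on an $H^2$-bound, and thus on an $L^\infty$-bound, for the functions involved. For $w,y\in\alpha+V_2$ and $u:=w-y$, Taylor's formula and the embedding $H^1(\Omega)\subset L^6(\Omega)$ give
\begin{gather}
\nu[w]-\nu[y]=L_yu+Pr\quad\text{with }|r|\le Cu^2\text{ in }\Omega,\label{Tnu}\\
F[w]-F[y]=\la\nu[y],u\ra+\tfrac12\la L_yu,u\ra+O(\|u\|_3^3),\label{TF}\\
J[w]-J[y]=\la g[y],u\ra+O(\|u\|^2),\label{TJ}\\
|\nu[w]-\nu[y]|_{s-2}+|g[w]-g[y]|_s\le C|u|_s,\qquad s=0,1.\label{Lip}
\end{gather}
Since $W''\ge-a$, we also have
\begin{equation}\label{conv}
F[w]-F[y]\ge\la\nu[y],u\ra+\tfrac12|u|_1^2-\tfrac a2\|u\|^2 .
\end{equation}
In particular,
\begin{equation}\label{cone}
|w-z|_1^2\le a\|w-z\|^2\qquad\text{for }w\in\cM,\ z\in\cZ .
\end{equation}

We next perform a global Lyapunov--Schmidt reduction, in the manner of \cite{AZ}. Its consequence for critical values is an instance of the analytic Morse--Sard principle of \cite{FNSS}. Fix $n\ge1$ with $\lambda_{n+1}\ge2a$. Let $X\subset H$ be the span of the first $n$ eigenfunctions, $\Pi$ the orthogonal projection onto $X$, and $Y_s:=(1-\Pi)V_s$. Then
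\begin{equation}\label{high}
a\|\eta\|^2\le\tfrac12|\eta|_1^2,\qquad\eta\in Y_1 .
\end{equation}
By the Lax--Milgram theorem, if $b\in L^\infty(\Omega)$ and $b\ge-a$, the operator
\begin{equation}\label{iso}
\zeta\mapsto-\Delta\zeta+(1-\Pi)P(b\zeta)
\end{equation}
is an isomorphism from $Y_2$ onto $Y_0$, with inverse bounded in terms of $\|b\|_\infty$.

\begin{lemma}\label{le:red}
There is a real analytic map $\Psi:X\to\alpha+V_2$ such that $\Psi(p)-\alpha-p\in Y_2$ and, with $f:=F\circ\Psi$,
\begin{equation}\label{gradf}
\nu[\Psi(p)]=\nabla f(p)\in X,\qquad p\in X .
\end{equation}
The set $Z:=\{f=\beta,\ \nabla f=0\}$ is compact, $\cZ=\Psi(Z)$, and $f$ has finitely many critical values.
\end{lemma}

We use the Bochnak--\L ojasiewicz inequality \cite{BL}: if $f$ is real analytic near $p_0\in X$, there is $C>0$ such that
\begin{equation}\label{BL}
|f(p)-f(p_0)|\le C\|p-p_0\|\,\|\nabla f(p)\|\qquad\text{for $p$ near }p_0 .
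\end{equation}

\begin{proof}
By \eqref{high}, $\eta\mapsto F[\alpha+p+\eta]$ is uniformly convex on $Y_1$. Its unique critical point $\psi(p)$ lies in $Y_2$ by elliptic regularity and solves $(1-\Pi)\nu[\alpha+p+\psi]=0$. The left-hand side is a polynomial map from $X\times Y_2$ to $Y_0$ whose derivative in $\psi$ has the form \eqref{iso}. So $\psi$ is analytic. We set $\Psi(p):=\alpha+p+\psi(p)$, and \eqref{gradf} follows by differentiating $F\circ\Psi$. The zeros of $\nu$ are therefore exactly the images under $\Psi$ of the critical points of $f$.

If $\nu[z]=0$, testing with $z-\alpha$ gives $\|\nabla z\|^2=-\la W'(z),z-\alpha\ra\le C(a,\alpha,\Omega)$. Hence the critical set of $f$ is compact. By \eqref{BL}, $f$ is locally constant on this set, so it takes finitely many values there.
\end{proof}

\begin{lemma}\label{le:dec}
Let $w\in\cM$ with $E[w]\le M$. Set $\nu:=\nu[w]$, $p:=\Pi(w-\alpha)$ and $\eta:=w-\Psi(p)\in Y_2$. With $C$ depending on $M$,
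\begin{gather}
\|\eta\|+\|\nabla f(p)\|+\|L_w\eta-\nu\|\le C|\nu|_{-2},\label{d1}\\
|\la\nu,\eta\ra|\le C(\beta-f(p)),\label{d2}\\
|\la\nu,D\Psi(p)\omega\ra-\la\nabla f(p),\omega\ra|\le C\|\eta\|^2\|\omega\|,\qquad\omega\in X .\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{gradf},
\begin{equation}\label{d4}
\nu=\nabla f(p)-\Delta\eta+P(b\eta),\qquad b:=\int_0^1W''(\Psi(p)+s\eta)\,ds\in[-a,C].
\end{equation}
Let $\zeta\in Y_2$ be the preimage of $\eta$ under \eqref{iso}. Then $\|\eta\|^2=\la\nu,\zeta\ra\le C|\nu|_{-2}\|\eta\|$, which bounds $\|\eta\|$. Taking the $V_{-2}$-norm in \eqref{d4} bounds $\|\nabla f(p)\|$, because $X$ is finite-dimensional. Also $\|L_w\eta-\nu\|\le\|\nabla f(p)\|+C\|\eta\|$ by \eqref{d4}. This proves \eqref{d1}.

Next, \eqref{d4} gives $|\la\nu,\eta\ra|\le C|\eta|_1^2$, while \eqref{conv} and \eqref{high} give $\beta-f(p)\ge|\eta|_1^2/4$. This proves \eqref{d2}.

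Finally, let $\varphi:=D\Psi(p)\omega\in\omega+Y_2$. Differentiating \eqref{gradf} shows that $L_{\Psi(p)}\varphi\in X$, so $\la L_{\Psi(p)}\eta,\varphi\ra=0$. Since $\|\varphi\|_\infty\le C\|\omega\|$, \eqref{d3} follows by testing \eqref{Tnu}, for $y=\Psi(p)$, with $\varphi$.
\end{proof}

The last tool is the existence of Thom stratifications \cite{KP,Loi}. Let $f$ be a continuous subanalytic function on a compact subanalytic set, and let $Z$ be a subanalytic subset. Then the set has a finite partition into embedded $\mathcal C^1$-submanifolds, called strata, such that $Z$ is a union of strata and Thom's condition $(a_f)$ holds: if $K_p$ is the kernel of the differential at $p$ of the restriction of $f$ to the stratum of $p$, then $\operatorname{dist}(\omega,K_{p_k})\to0$ whenever $p_k\to p$ and $\omega\in K_p$.

We apply this on a closed ball of $X$ containing $Z$ in its interior. For $p\in Z$, let $T_p$ be the tangent space to the stratum of $p$. As $f$ is constant on $Z$, we have $K_p=T_p$, and we obtain the following.

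\begin{lemma}\label{le:thom}
If $p\in Z$, $\omega\in T_p$ and $p_k\to p$ in $X$, there are $\omega_k\to\omega$ such that $\la\nabla f(p_k),\omega_k\ra=0$ for all $k$, and $\omega_k\in T_{p_k}$ whenever $p_k\in Z$.
\end{lemma}

\section{The minimizing scheme}\label{sec:min}

We use the scheme of \cite{CL12}, together with De Giorgi's variational interpolation. For $y\in\cM$ and $r>0$, choose a minimizer $m_r(y)$ of
\[
w\mapsto\frac{\|w-y\|^2}{2r}+E[w]\qquad\text{on }\cM .
\]
It exists because the sublevel sets of $E$ are compact. Minimality gives
\begin{equation}\label{step}
\frac{y-m_r(y)}r\in\hat\partial E(m_r(y)),\qquad \frac{\|m_r(y)-y\|^2}{2r}+E[m_r(y)]\le E[y].
\end{equation}
By \cite[Lemma 3.1.2 and Theorem 3.1.4]{AGS}, $r\mapsto\|m_r(y)-y\|$ is non-decreasing and
\begin{equation}\label{DG}
\frac{\|m_\tau(y)-y\|^2}{2\tau}+\int_0^\tau\frac{\|m_r(y)-y\|^2}{2r^2}\,dr=E[y]-E[m_\tau(y)],\qquad\tau>0 .
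\end{equation}

We need to understand limits of the subgradients in \eqref{step}. We consider in turn points outside $\cZ$, near $\cZ$, and in $\cZ$. The definition of $\hat\partial E$ shows that, if $c:(-1,1)\to\cM$ is of class $\mathcal C^1$ with values in $H^2(\Omega)$, then
\begin{equation}\label{curve}
\la\xi,c'(0)\ra=DE[c(0)]c'(0)\qquad\text{for all }\xi\in\hat\partial E(c(0)).
\end{equation}
The first lemma extends \cite[Lemma 3.3]{CL12} from minimizers to subgradients.

\begin{lemma}\label{le:EL}
Let $w\in\cM\setminus\cZ$ with $E[w]\le M$, and let $\xi\in\partial E(w)$. Then $\nu:=\nu[w]\in V_2$, and there is a unique $B\in\RR$ such that
\begin{equation}\label{EL}
\xi=L_w\nu+g[w]-B\nu .
\end{equation}
Moreover, with $C$ depending on $M$,
\begin{equation}\label{Bb}
|B|\,|\nu|_{-2}\le C(1+\|\xi\|),\qquad|\nu|_2\le C(1+\|\xi\|+|B|).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\xi\in\hat\partial E(w)$. Near $w$, the set $\cM$ is a smooth hypersurface of $\alpha+V_2$ with tangent space $\{\varphi:\la\nu,\varphi\ra=0\}$. By \eqref{curve}, there is $B$ such that
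\begin{equation}\label{wEL}
DE[w]\varphi-\la\xi,\varphi\ra=B\la\nu,\varphi\ra,\qquad\varphi\in V_2 .
\end{equation}
Since $|DE[w]\varphi|\le C|\varphi|_2$, \eqref{wEL} implies the first bound in \eqref{Bb}.

For $\xi\in\partial E(w)$, take $(w_k,\xi_k)$ as in the definition. Since $|\nu[w_k]|_{-2}\to|\nu|_{-2}>0$, the multipliers $B_k$ are defined and bounded for large $k$. By \eqref{DEc}, \eqref{wEL} passes to the limit. It reads $\la\nu,L_w\varphi\ra=\la\xi-g[w]+B\nu,\varphi\ra$. Self-adjointness of $L_w$ gives $\nu\in V_2$ and \eqref{EL}, from which the second bound follows.
\end{proof}

\begin{lemma}\label{le:near}
Let $z\in\cZ$ and $M>0$. There are $\delta,C>0$ such that
\[
\|\nu[w]\|^2\le C(1+\|\xi\|)\,\|w-z\|
\]
for all $w\in\cM\setminus\cZ$ with $E[w]\le M$ and $\|w-z\|\le\delta$, and all $\xi\in\partial E(w)$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{le:dec}. Testing \eqref{EL} with $\eta$ gives
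\[
\|\nu\|^2=\la\nu,\nu-L_w\eta\ra+\la\xi-g[w],\eta\ra+B\la\nu,\eta\ra .
\]
By \eqref{d1}, the first two terms are at most $C(1+\|\xi\|)|\nu|_{-2}$, and $|\nu|_{-2}\le C\|w-z\|$ by \eqref{Lip}. For the last term we apply \eqref{BL} at $p_0=\Pi(z-\alpha)$, where $f(p_0)=\beta$. With \eqref{d2}, \eqref{d1} and \eqref{Bb} we find
\[
|B\la\nu,\eta\ra|\le C|B|\,\|\nabla f(p)\|\,\|p-p_0\|\le C(1+\|\xi\|)\|w-z\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:sing}
Let $p\in Z$, $z=\Psi(p)$ and $\xi\in\partial E(z)$. Then $\la\xi,\varphi\ra=\la g[z],\varphi\ra$ for all $\varphi\in D\Psi(p)T_p$.
\end{lemma}

\begin{proof}
Take $(w_k,\xi_k)$ as in the definition of $\partial E(z)$, and write $w_k=\Psi(p_k)+\eta_k$ as in Lemma~\ref{le:dec}. Then $p_k\to p$ and $\|\eta_k\|\to0$. Let $\varphi=D\Psi(p)\omega$ with $\omega\in T_p$. Choose $\omega_k$ by Lemma~\ref{le:thom} and set $\varphi_k:=D\Psi(p_k)\omega_k$, so that $\varphi_k\to\varphi$ in $V_2$.

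If $w_k\in\cZ$, then $\varphi_k$ is the velocity of a $\mathcal C^1$-curve in $\cZ$ through $w_k$, and $DE[w_k]\varphi_k=\la\xi_k,\varphi_k\ra$ by \eqref{curve}. If $w_k\notin\cZ$, then \eqref{wEL}, \eqref{d3}, \eqref{d1} and \eqref{Bb} give
\[
|DE[w_k]\varphi_k-\la\xi_k,\varphi_k\ra|=|B_k\la\nu[w_k],\varphi_k\ra|\le C|B_k|\,\|\eta_k\|^2\le C\|\eta_k\| .
\]
Letting $k\to\infty$ and using \eqref{DEc}, we get $\la\xi,\varphi\ra=DE[z]\varphi=\la g[z],\varphi\ra$.
\end{proof}

\section{Existence}\label{sec:ex}

The three preceding lemmas combine to give the chain rule.

\begin{lemma}\label{le:chain}
Let $v\in H^1(0,T;L^2(\Omega))$ take values in $\cM$, with $E[v]$ bounded, and let $G\in L^2(0,T)$. Assume that, for a.e.\ $t$, $\partial E(v(t))$ contains an element of norm at most $G(t)$. Then $E[v]$ is absolutely continuous on $[0,T]$ and, for a.e.\ $t$,
\begin{equation}\label{chain}
\frac d{dt}E[v(t)]=\la\xi,v'(t)\ra\qquad\text{for all }\xi\in\partial E(v(t)).
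\end{equation}
\end{lemma}

\begin{proof}
Set $\nu:=\nu[v]$, $\Phi:=\|\nu\|^2/2$ and $\cR:=\{t\in[0,T]:\nu(t)\neq0\}$. We have $\nu\in H^1(0,T;V_{-2})$ with $\nu'=L_vv'$, so $\cR$ is relatively open. The function $J[v]$ is absolutely continuous with derivative $\la g[v],v'\ra$. Since $v-\alpha\in L^2(0,T;V_2)\cap H^1(0,T;H)$, we may differentiate $F[v]=\beta$ to get
\begin{equation}\label{orth}
\la\nu,v'\ra=0\qquad\text{a.e.}
\end{equation}

\emph{Step 1: times in $\cR$.} On a compact interval $I\subset\cR$, $|\nu|_{-2}$ has a positive lower bound, so $\nu\in L^2(I;V_2)$ by \eqref{Bb}. By the Lions--Magenes lemma, $\Phi$ is absolutely continuous on $I$ with $\Phi'=\la L_v\nu,v'\ra$. By \eqref{EL} and \eqref{orth}, $\Phi'=\la\xi-g[v],v'\ra$ for every $\xi\in\partial E(v)$. Hence \eqref{chain} holds a.e.\ in $\cR$, and $|\Phi'|\le(G+C)\|v'\|\in L^1(\cR)$.

\emph{Step 2: the energy does not jump.} Let $t_0\notin\cR$ be an endpoint of a component $I$ of $\cR$. By Step 1, $\Phi(t)$ has a limit $\ell$ as $t\to t_0$ in $I$. Lemma~\ref{le:near} with $z=v(t_0)$ and the bound $\|v(t)-z\|\le C|t-t_0|^{1/2}$ give
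\[
\frac{\Phi(t)^2}{|t-t_0|}\le C(1+G(t))^2\qquad\text{for a.e. $t\in I$ near }t_0 .
\]
The right-hand side is integrable, so $\ell=0=\Phi(t_0)$. Since $\Phi$ vanishes outside $\cR$, summing over the components of $[s,t]\cap\cR$ yields
\[
\Phi(t)-\Phi(s)=\int_{[s,t]\cap\cR}\Phi'\,dr,\qquad 0\le s\le t\le T .
\]
Thus $\Phi$ and $E[v]$ are absolutely continuous, and $\frac d{dt}E[v]=\la g[v],v'\ra$ a.e.\ outside $\cR$.

\emph{Step 3: times outside $\cR$.} Let $S\subset Z$ be a stratum and $p(t):=\Pi(v(t)-\alpha)$. Almost every point of $\{t:v(t)\in\Psi(S)\}$ is a non-isolated point of this set at which $v$ is differentiable. Taking difference quotients within the set gives $p'(t)\in T_{p(t)}$ and $v'(t)=D\Psi(p(t))p'(t)$ at such a point. By Lemma~\ref{le:sing}, $\la g[v],v'\ra=\la\xi,v'\ra$ there for all $\xi\in\partial E(v)$. As there are finitely many strata, \eqref{chain} holds a.e.
\end{proof}

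\begin{proof}[Proof of Theorem~\ref{th:1}]
The passage to the limit follows \cite{AGS,RS}. For $\tau>0$, let $v^\tau_0:=v_0$ and $v^\tau_{j+1}:=m_\tau(v^\tau_j)$. Let $v^\tau$ be the piecewise affine function with $v^\tau(j\tau)=v_j^\tau$. For $t=j\tau+r$ with $r\in(0,\tau]$, set
\[
w^\tau(t):=m_r(v^\tau_j),\qquad\xi^\tau(t):=\frac{v_j^\tau-w^\tau(t)}r\in\hat\partial E(w^\tau(t)).
\]
By \eqref{step}, $E[w^\tau]\le E[v_0]$ and $\|w^\tau-v^\tau\|\le C\sqrt\tau$. Summing \eqref{DG} gives
\[
E[v_j^\tau]+\frac12\int_0^{j\tau}\big(\|(v^\tau)'\|^2+\|\xi^\tau\|^2\big)dt=E[v_0].
\]
So $v^\tau$ is bounded in $H^2(\Omega)$ and equicontinuous in $L^2(\Omega)$. Along a sequence $\tau_k\to0$, both $v^{\tau_k}$ and $w^{\tau_k}$ converge in $L^2(\Omega)$, locally uniformly in time, to some $v:[0,\infty)\to\cM$ with $v(0)=v_0$. Let $G(t):=\liminf_k\|\xi^{\tau_k}(t)\|$. Lower semicontinuity and Fatou's lemma give
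\begin{equation}\label{EDI}
E[v(T)]+\frac12\int_0^T\big(\|v'\|^2+G^2\big)dt\le E[v_0],\qquad T>0 .
\end{equation}
If $G(t)<\infty$, a subsequence of $\xi^{\tau_k}(t)$ converges weakly to some $\xi(t)\in\partial E(v(t))$ with $\|\xi(t)\|\le G(t)$. Lemma~\ref{le:chain} therefore applies, and
\[
\frac d{dt}E[v]+\frac12\|v'\|^2+\frac12G^2\ge\frac12\|v'+\xi\|^2\ge0\qquad\text{a.e.}
\]
By \eqref{EDI}, the left-hand side has a non-positive integral over $(0,T)$. It thus vanishes a.e., so $v'=-\xi$ a.e.\ and $v$ is a solution.

Now let $v$ be any solution. Lemma~\ref{le:chain} with $G=\|v'\|$ gives \eqref{EI}. As $v$ is continuous in $L^2(\Omega)$ and $E[v]$ is continuous, $v$ is continuous in $H^2(\Omega)$. On a compact interval $I\subset\cR$, Lemma~\ref{le:EL} gives
\begin{equation}\label{eq}
v'=-L_v\nu-g[v]+B\nu=\Delta\mu-P(W''(v)\mu)+B(\mu-\overline\mu).
\end{equation}
This is \eqref{pf1} with $A$ as in \eqref{AB}. The formula for $B$ follows from \eqref{orth}, and shows that $B$ is measurable. Finally, \eqref{Bb} gives $A,B\in L^2(I)$ and $\mu\in L^2(I;H^2_N(\Omega))$.
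\end{proof}

\section{Uniqueness}\label{sec:un}

We start with a variant of the stability estimate of \cite[Section 5]{CL12} which needs no bound on the difference of the multipliers.

\begin{lemma}\label{le:stab}
Let $v_1,v_2:I\to\cM$ be strong solutions with area multipliers $B_1,B_2$. Then $u:=v_1-v_2$ satisfies
\[
\frac d{dt}\|u\|^2+|u|_2^2\le C(1+B_1^2+B_2^2)\|u\|^2\qquad\text{a.e. in }I.
\]
\end{lemma}

\begin{proof}
Testing the equations with $u$ gives
\[
\frac12\frac d{dt}\|u\|^2+(DE[v_1]-DE[v_2])u=B_1\la\nu[v_1],u\ra-B_2\la\nu[v_2],u\ra .
\]
Since $F[v_1]=F[v_2]$, \eqref{TF} gives $|\la\nu[v_i],u\ra|\le C|u|_1^2\le C|u|_2\|u\|$. With $\mu_i:=\mu[v_i]$, the second term on the left equals
\[
\la\mu_1-\mu_2,-\Delta u+W''(v_1)u\ra+\la\mu_2,(W''(v_1)-W''(v_2))u\ra .
\]
It is at least $|u|_2^2-C|u|_2\|u\|$, because $\|\mu_1-\mu_2+\Delta u\|\le C\|u\|$ and $\|u\|_\infty\le C|u|_2$. Young's inequality completes the proof.
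\end{proof}

The next lemma is a backward uniqueness property. As in \cite{BT}, the proof uses a Dirichlet quotient. Here we only obtain a logarithmic bound on it, which turns out to be enough.

\begin{lemma}\label{le:back}
Let $v$ be a solution with $v(t)\notin\cZ$ for $0\le t<T$ and $z:=v(T)\in\cZ$, where $0<T<\infty$. Then $g[z]\ne0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:stab} to $v$ and its time translates, starting from a time at which $v$ is differentiable. Gronwall's lemma bounds the difference quotients and gives $v'\in L^2_{\rm loc}(0,T;V_2)$. Hence $\nu:=\nu[v]$ lies in $H^1_{\rm loc}(0,T;H)\cap L^2_{\rm loc}(0,T;V_2)$. The quotient $\cD:=|\nu|_1^2/\|\nu\|^2$ is therefore locally absolutely continuous on $(0,T)$, with
\begin{equation}\label{Dq}
\|\nu\|^2\,\cD'=2\la-\Delta\nu-\cD\nu,L_vv'\ra .
\end{equation}

Assume that $g[z]=0$. Set $u:=v-z$, $\rho:=\|u\|$ and $e:=E[v]-E[z]$. By \eqref{EI} and the Cauchy--Schwarz inequality,
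\begin{equation}\label{rhoe}
e'=-\|v'\|^2,\qquad 0<\rho^2\le(T-t)\,e\qquad\text{on }(0,T).
\end{equation}
By \eqref{TJ}, $e\le\|\nu\|^2/2+C\rho^2$. Hence there is $t_1\in(0,T)$ such that $\rho^2\le e\le\|\nu\|^2$ on $[t_1,T)$. On this interval, \eqref{Lip} and \eqref{cone} give
\begin{equation}\label{gs}
|\nu|_{-1}+|g[v]|_1\le C\rho\le C\|\nu\| .
\end{equation}
Thus $h_0:=P(W''(v)\nu)+g[v]$ satisfies $\|h_0\|\le C\|\nu\|$ and $|h_0|_1\le C|\nu|_1$. By \eqref{AB}, $B-\cD=\la h_0,\nu\ra/\|\nu\|^2$, which is bounded. Equation \eqref{eq} becomes
\[
-\Delta\nu-\cD\nu=-v'-h,\qquad h:=h_0-(B-\cD)\nu,\qquad|h|_1\le C|\nu|_1 .
\]
We insert this in \eqref{Dq} and use $\la L_vv',v'\ra\ge|v'|_1^2-a\|v'\|^2$ to obtain
\[
\|\nu\|^2\cD'\le-2|v'|_1^2+2a\|v'\|^2+C|\nu|_1|v'|_1\le2a\|v'\|^2+C|\nu|_1^2 .
\]
Hence $\cD'\le C\cD-2ae'/e$. Since $e$ is non-increasing and $e\ge\rho^2$, Gronwall's lemma gives
\[
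|B|\le C+\cD\le C\Big(1+\log\frac{e(t_1)}{e}\Big)\le C(1+|\log\rho|)\qquad\text{on }[t_1,T).
\]

Let $r:=\|\Pi u\|$. By \eqref{cone} and \eqref{high}, $\rho^2/2\le r^2\le\rho^2$. As $L_v$ maps $X$ boundedly into $V_1$, we have $\|\Pi L_v\nu\|+\|\Pi\nu\|\le C|\nu|_{-1}$. So \eqref{eq} and \eqref{gs} yield
\[
|r'|\le\|\Pi v'\|\le C(1+|B|)\rho\le Cr(1+|\log r|).
\]
Therefore $\log r$ is bounded on $[t_1,T)$, which contradicts $r(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
For $z\in\cZ$ we have $g[z]=3a\,\mu[z]\,P(z^2)$. Since $z$ is continuous and $\Omega$ is connected, $g[z]=0$ exactly when $\mu[z]=0$ or $z$ is constant.

(a) By Theorem~\ref{th:1} and Lemma~\ref{le:stab}, two solutions agree until one of them meets $\cZ$, and by continuity they meet it together. Let $T_*<\infty$ and $z:=v(T_*)$. Then $g[z]\ne0$ by Lemma~\ref{le:back}. If $z$ were a local minimizer of $F$ in $\alpha+V_2$, so would be $v(t)$ for $t<T_*$ close to $T_*$, because $F[v(t)]=F[z]$. This is impossible as $v(t)\notin\cZ$. Hence $z\in\cS$. Since $z\ne v_0$, \eqref{EI} gives $E[z]<E[v_0]$. So \eqref{new} forces $T_*=\infty$, and the remaining claims follow from Theorem~\ref{th:1} and Lemma~\ref{le:stab}.

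(b) Here $\nu[v_0]=g[v_0]=0$. By \eqref{EI}, \eqref{DE} and \eqref{TJ},
\[
\|v(t)-v_0\|^2\le t\,(E[v_0]-E[v(t)])\le t\,(J[v_0]-J[v(t)])\le Ct\,\|v(t)-v_0\|^2 .
\]
Thus $v=v_0$ on $[0,1/C]$, and the argument can be repeated.

(c) If $\cZ_{\alpha,\beta}\ne\emptyset$, then $\beta$ is one of the finitely many critical values of the function $f$ of Lemma~\ref{le:red}, which does not depend on $\beta$.
\end{proof}

\begin{remark}\label{rem:1d}\rm
If $N=1$ and $\alpha=0$, every $z\in\cZ_{0,\beta}$ has $\mu[z]=0$. Hence every $v_0\in H^2_N(\Omega)$ with zero mean generates a unique solution, which is strong on all bounded intervals.

This property of $z$ is known from the Cahn--Hilliard theory \cite{Zh}; here is a short proof. It is clear for $z=0$. A non-constant $z$ runs monotonically, finitely many times, between its extreme values $k\pm r_1$. Moreover $z_x^2=\Theta(z)$, where $\Theta(r)=2W(r)-2\mu[z]r+{\rm const}$. The quartic $\Theta$ has no cubic term and has simple zeros at $k\pm r_1$, so
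\[
\Theta(k+s)=\tfrac a2(r_1^2-s^2)\big(r_2^2-(s+2k)^2\big),
\]
both factors being positive for $|s|<r_1$. Now $\overline z-k$ is the mean of $s$ over $(-r_1,r_1)$ with weight $\Theta(k+s)^{-1/2}$, and so has the sign of $k$. Thus $\overline z=0$ forces $k=0$. Then $\Theta$ is even, that is, $\mu[z]=0$.
\end{remark}

\section{Blow-up and non-uniqueness}\label{sec:sharp}

Let $z\in\cZ$ be such that $L:=L_z$ is invertible and has a negative eigenvalue. We set
\[
g:=g[z],\qquad q:=L^{-1}g,\qquad Q(y):=|y|_1^2+\la W''(z)y,y\ra\quad(y\in V_1).
\]
We first show that the sign of $Q(q)=\la g,q\ra$ governs the flow near $z$, and then that both signs occur.

Let $w\in\cM$ have bounded energy, and let $u:=w-z$ and $\rho:=\|u\|$. By \eqref{cone}, $\|u\|_6\le C\rho$. By duality, $L$ is an isomorphism from $H$ onto $V_{-2}$. Hence \eqref{Tnu} and \eqref{TF} give, for small $\rho$,
\begin{gather}
|Q(u)|+|\la\nu[w],u\ra|\le C\rho^3,\label{s1}\\
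\|\nu[w]-Lu\|+\|\nu[w]-L_wu\|\le C\rho^2,\qquad|\nu[w]|_{-2}\ge c\rho,\label{s2}
\end{gather}
with $c>0$. In particular, $z$ is isolated in $\cZ$.

We also need curves in $\cM$ through $z$. Let $y_1,y_2\in V_2$ satisfy $Q(y_1)Q(y_2)<0$. Then $t\mapsto Q(y_1+ty_2)$ has simple roots $t_-<0<t_+$. The function $s^{-2}(F[z+s(y_1+ty_2)]-\beta)$ is a polynomial in $(s,t)$ and equals $Q(y_1+ty_2)/2$ at $s=0$. The implicit function theorem provides smooth curves
\begin{equation}\label{null}
s\mapsto z+sy_\pm+O(s^2)\in\cM,\qquad y_\pm:=y_1+t_\pm y_2,
\end{equation}
defined for small $|s|$. The vectors $y_+$ and $y_-$ are linearly independent.

\begin{lemma}\label{le:blow}
Assume that $L$ has exactly one negative eigenvalue, counted with multiplicity, and that $\la g,q\ra<0$. Then there is a non-empty relatively open set $\mathcal U\subset\cM\setminus\cZ$ such that $T_*<\infty$, $v(T_*)=z$ and $B\notin L^1(0,T_*)$ for all $v_0\in\mathcal U$.
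\end{lemma}

\begin{proof}
For $w\in\cM\setminus\{z\}$, set $e:=E[w]-E[z]$ and $\Lambda:=e/\rho$. We work in the region $e\le1$, $\rho\le\delta$, where $\delta\in(0,1)$ is small.

\emph{Step 1: the two halves of the cone.} The hyperplane $\{y\in V_1:\la g,y\ra=0\}$ is $Q$-orthogonal to $q$, and $Q(q)<0$. Since the second eigenvalue of $L$ is positive, $Q$ is positive definite on this hyperplane. By compactness, $Q(y)\ge c\|y\|^2$ there. Decomposing $u$ along $q$ and the hyperplane, we deduce from \eqref{s1} that $\rho^2\le C\la g,u\ra^2+C\rho^3$. Hence
\begin{equation}\label{half}
|\la g,u\ra|\ge c\rho .
\end{equation}
By \eqref{TJ}, $e=\|\nu\|^2/2+\la g,u\ra+O(\rho^2)$. So $\Lambda\ge c_0>0$ where $\la g,u\ra>0$.

\emph{Step 2: $z$ is reached in finite time.} Let $v_0$ satisfy $\la g,u\ra>0$, $\rho<\delta$ and $\rho+e<\delta$. As long as $0<\rho\le\delta$, the solution stays outside $\cZ$, and $\la g,u\ra$ stays positive by \eqref{half}. By \eqref{Bb} and \eqref{s2}, $|B|\rho\le C(1+\|v'\|)$. Testing \eqref{eq} with $u$ and using \eqref{Lip}, \eqref{s1} and \eqref{s2}, we get
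\[
\rho\rho'=-\|\nu\|^2-\la g,u\ra+O(\rho^2+|B|\rho^3)\le-e+C\rho^2(1+\|v'\|),
\]
that is,
\begin{equation}\label{rho}
\rho'\le-\Lambda+C\rho(1+\|v'\|).
\end{equation}
Since $e'=-\|v'\|^2$, we obtain $(\rho+e)'\le-c_0/2$ if $\delta$ is small. As $e>0$, $\rho$ remains below $\delta$, and the solution reaches $z$ at a time $T_*\le2(\rho+e)(0)/c_0$.

\emph{Step 3: the set $\mathcal U$.} We have $|\rho'|\le\|v'\|$, so \eqref{rho} gives $\Lambda\le\|v'\|+C\rho(1+\|v'\|)$. Therefore
\[
\rho\Lambda'=-\|v'\|^2-\Lambda\rho'\le\|v'\|(\Lambda-\|v'\|)\le C\rho(1+\|v'\|^2).
\]
Integrating gives $\Lambda(t)\le\Lambda(0)+C_1(\rho+e)(0)$ on $[0,T_*)$, with $C_1$ independent of $v_0$. Define
\[
\mathcal U:=\{w\in\cM:\ \la g,u\ra>0,\ \rho<\delta,\ \rho+e<\delta,\ \Lambda+C_1(\rho+e)<\|g\|\}.
\]
This set is relatively open, and $\sup_{[0,T_*)}\Lambda<\|g\|$ for $v_0\in\mathcal U$. To see that it is not empty, note that one of the vectors $y_\pm$ in \eqref{null}, say $y$, is not parallel to $g$. As $Q(y)=0$, Step 1 gives $\la g,y\ra\ne0$. On the half of the curve where $s\la g,y\ra>0$, we have $\Lambda\to|\la g,y\ra|/\|y\|<\|g\|$ as $s\to0$. These points lie in $\mathcal U$ for small $|s|$.

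\emph{Step 4: the multiplier.} Let $v_0\in\mathcal U$ and assume that $B\in L^1(0,T_*)$. Set $k:=\la g,u\ra$. Since $g\in V_2$, we have $|\la\nu,g\ra|\le C\rho\le Ck$. Moreover $\|\nu\|\to0$ as $t\to T_*$. Testing \eqref{eq} with $g$ thus gives
\[
k'=-\|g\|^2+o(1)+bk\quad\text{as }t\to T_*,\qquad b\in L^1(0,T_*),\quad k(T_*)=0 .
\]
Hence $k=(T_*-t)(\|g\|^2+o(1))$. We also have $e\ge k-Ck^2$ and, as in \eqref{rhoe}, $\rho^2\le(T_*-t)e$. It follows that
\[
\Lambda^2\ge\frac e{T_*-t}\ge\|g\|^2+o(1),
\]
which contradicts Step 3.
\end{proof}

\begin{lemma}\label{le:leave}
If $\la g,q\ra>0$, then $0\notin\partial E(z)$. Consequently, every solution starting from $z$ satisfies $E[v(t)]<E[z]$ for all $t>0$.
\end{lemma}

\begin{proof}
Suppose that $w_k\to z$ with bounded energy, $\xi_k\in\hat\partial E(w_k)$ and $\xi_k\rightharpoonup0$. We apply \eqref{curve} to the curves \eqref{null} with $y_1=q$. Since $q$ is a linear combination of $y_\pm$, every $\xi\in\hat\partial E(z)$ satisfies $\la\xi,q\ra=\la g,q\ra>0$. Hence $w_k\ne z$, and so $w_k\notin\cZ$, for large $k$.

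Let $B_k$ be the multiplier of Lemma~\ref{le:EL} and $\zeta_k:=B_k(w_k-z)$. By \eqref{Bb}, \eqref{s2} and \eqref{cone}, $(\zeta_k)$ is bounded in $V_1$. By \eqref{s2}, \eqref{wEL} and \eqref{DEc},
\[
\la\zeta_k,L\varphi\ra=B_k\la\nu[w_k],\varphi\ra+o(1)\to\la g,\varphi\ra,\qquad\varphi\in V_2 .
\]
Thus $\zeta_k\rightharpoonup q$ in $V_1$. But $Q(\zeta_k)\to0$ by \eqref{s1}, and $Q$ is weakly lower semicontinuous on $V_1$. Hence $Q(q)\le0$, a contradiction.

Finally, if $E[v(t)]=E[z]$ for some $t>0$, then $v=z$ on $[0,t]$ by \eqref{EI}, and \eqref{GF} gives $0\in\partial E(z)$.
\end{proof}

We produce suitable points $z$ by bifurcation from constants, following Crandall and Rabinowitz \cite{CR71,CR73}.

\begin{lemma}\label{le:bif}
Let $\lambda\in(0,a)$ be a simple eigenvalue of $-\Delta$ in $H$, with normalized eigenfunction $\phi$, and let $\chi:=P(\phi^2)$. Let $\epsilon\in\{-1,1\}$. Assume either that $\la\chi,\phi\ra\ne0$, or that $\la\chi,\phi\ra=0$ and
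\[
\epsilon\,\big(\|\phi\|_4^4-6(a-\lambda)\la K\chi,\chi\ra\big)>0,
\]
where $K$ is the inverse of $-\Delta-\lambda$ on the orthogonal complement of $\phi$ in $H$. Then there are $(\alpha,\beta)$ and $z\in\cZ_{\alpha,\beta}$, with $\|W''(z)+\lambda\|_\infty$ arbitrarily small, such that $L_z$ is invertible, and both its eigenvalue $\gamma$ closest to $0$ and $\la g[z],L_z^{-1}g[z]\ra$ have sign $\epsilon$. If $\Omega$ is a ball and $\phi$ is radial, then $z$ is radial.
\end{lemma}

\begin{proof}
For $\sigma$ near $\lambda$, let $\alpha(\sigma):=\sqrt{(a-\sigma)/(3a)}$, so that $W''(\alpha(\sigma))=-\sigma$. Set $\alpha_0:=\alpha(\lambda)\in(0,1)$. For $u\in V_2$, the function $z=\alpha(\sigma)+u$ satisfies $\nu[z]=0$ exactly when
\begin{equation}\label{bif}
-\Delta u-\sigma u+3a\alpha(\sigma)P(u^2)+aP(u^3)=0 .
\end{equation}
The linearization at $(0,\lambda)$ has kernel $\RR\phi$, and $\phi$ is not in its range. The theorem on bifurcation from a simple eigenvalue \cite{CR71} gives a smooth branch of solutions
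\[
u(s)=s\phi+s^2u_2+O(s^3),\qquad\sigma(s)=\lambda+\sigma_1s+\sigma_2s^2+O(s^3),
\]
with $\la u(s),\phi\ra=s$. In the radial case we apply the theorem in the space of radial functions.

The terms of order $s^2$ in \eqref{bif} give $\sigma_1=3a\alpha_0\la\chi,\phi\ra$. If $\sigma_1=0$, they also give $u_2=-3a\alpha_0K\chi$, and the terms of order $s^3$ yield
\[
\sigma_2=a\|\phi\|_4^4+6a\alpha_0\la\chi,u_2\ra=a\big(\|\phi\|_4^4-6(a-\lambda)\la K\chi,\chi\ra\big).
\]
In both cases there are arbitrarily small $s$ with $\epsilon s\sigma'(s)>0$. For such $s$ we take $\alpha=\alpha(\sigma(s))$, $z=\alpha+u(s)$ and $\beta=F[z]$.

Since $\|W''(z)+\lambda\|_\infty=O(s)$, the operator $L_z$ has a simple eigenvalue $\gamma=O(s)$ with normalized eigenfunction $\phi_s=\phi+O(s)$. The rest of its spectrum stays away from $0$. Differentiating \eqref{bif} in $s$ gives
\[
L_zu'(s)=\sigma'(s)\big(u-3a\alpha'(\sigma)P(u^2)\big).
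\]
Testing with $\phi_s$, we find $\gamma=s\sigma'(s)(1+O(s))$, which has sign $\epsilon$. Finally, $g[z]=\kappa s\phi+O(s^2)$ with $\kappa:=6a\alpha_0W'(\alpha_0)\ne0$. Therefore
\[
\la g[z],L_z^{-1}g[z]\ra=s^2\Big(\frac{\kappa^2+O(s)}\gamma+O(1)\Big),
\]
which has the sign of $\gamma$ for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
(a) Take $\lambda=\lambda_1$ and $\epsilon=-1$. The operator $K$ is positive definite and $\chi\ne0$, so Lemma~\ref{le:bif} applies for large $a$. (For $\Omega=(0,\pi)$ the condition is $a>5/2$.) The only negative eigenvalue of $L_z$ is $\gamma$, so Lemma~\ref{le:blow} applies. By Lemma~\ref{le:stab}, a strong solution on $[0,T_*]$ would agree with $v$ on $[0,T_*)$. It would then have the same multiplier $B$, which is not in $L^2(0,T_*)$.

(b) Let $\lambda$ be the least positive Neumann eigenvalue with a radial eigenfunction. It is simple and larger than $\lambda_1$. This is clear for $N=1$. For $N\ge2$ it is known, see \cite{HS}, and we recall the argument for the unit ball.

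Let $R_l(r):=r^{1-N/2}J_{l+N/2-1}(r)$, where $J$ now denotes Bessel functions. The positive eigenvalues of angular degree $l$ are the squares of the positive zeros of $R_l'$. Since $R_0'=-R_1$, $\sqrt\lambda$ is the first positive zero of $R_1$, and Rolle's theorem gives $\lambda_1<\lambda$. By the recurrence relations, for $l\ge1$ the quotient $R_l'(\sqrt\lambda)/R_0(\sqrt\lambda)$ is a polynomial of degree $l-1$ in $1/\sqrt\lambda$ with integer coefficients. It does not vanish, because non-zero zeros of Bessel functions of rational order are transcendental by Siegel's theorem. So $\lambda$ is simple.

Lemma~\ref{le:bif} applies with $\epsilon=1$ if $a-\lambda>0$ is small. It gives a radial $z$ with $\la g,q\ra>0$, such that $L_z$ is invertible and positive definite on radial functions. Since $\lambda_1<\lambda$, $L_z$ has a negative eigenvalue. By \eqref{s1}, $z$ is isolated among the radial elements of $\cM$ of energy at most $E[z]$. It is also isolated in $\cZ$. By Lemma~\ref{le:leave}, any solution starting from $v_0=z$ satisfies $v(t)\ne z$ for $t>0$. Hence $v(t)$ is non-radial and lies outside $\cZ$ for small $t>0$.

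Such a solution exists by Theorem~\ref{th:1}, and composing it with an isometry of the ball gives a solution with the same initial datum. This yields at least two solutions. If $N\ge2$, the connected group $SO(N)$ acts transitively on spheres, and we obtain a continuum.
\end{proof}

\section{Large time behaviour}\label{sec:lt}

We use the \L ojasiewicz--Simon inequality in the following form, see \cite[Corollary 3.11]{Ch} and \cite[Theorem 1.2]{Ru}. Let $\mathcal L$ be real analytic on a Hilbert space $V$, and let $y_0$ be a critical point at which $D^2\mathcal L:V\to V'$ is Fredholm of index zero. Then there is $\theta\in(0,1/2]$ such that $|\mathcal L(y)-\mathcal L(y_0)|^{1-\theta}\le C\|D\mathcal L(y)\|_{V'}$ near $y_0$.

\begin{proof}[Proof of Corollary~\ref{co:4}]
Since $v'\in L^2(0,\infty;H)$, there are times $t_k\to\infty$ at which \eqref{GF} holds and such that $\|v(t_k)-v_\infty\|+\|v'(t_k)\|\to0$. Along any sequence of times with the last two properties, \eqref{Bb} bounds $B$ and $|\nu|_2$. Hence $v(t_k)\to v_\infty$ in $H^2(\Omega)$ and $B(t_k)\to B_\infty$, where $B_\infty$ is uniquely determined by
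\[
L_{v_\infty}\nu[v_\infty]+g[v_\infty]=B_\infty\nu[v_\infty].
\]
Thus $v_\infty$ is a steady state, and $e:=E[v]-E[v_\infty]$ decreases to $0$. We may assume that $e>0$, since otherwise $v$ is eventually constant.

The polynomial $\mathcal L(w,b):=E[w]-b(F[w]-\beta)$ on $(\alpha+V_2)\times\RR$ has the critical point $(v_\infty,B_\infty)$. Its Hessian there is a compact perturbation of the isomorphism $(\varphi,b)\mapsto(\Delta^2\varphi,b)$ onto $V_{-2}\times\RR$. Along the solution, $D\mathcal L(v,B)=(-v',0)$. Hence there is $\delta>0$ such that
\[
e^{1-\theta}\le C\|v'\|\qquad\text{for a.e. $t$ with }\|v(t)-v_\infty\|\le\delta .
\]
Indeed, if $\|v'\|\le\delta$, then $(v,B)$ is close to $(v_\infty,B_\infty)$ by the first paragraph, and the \L ojasiewicz--Simon inequality applies. If $\|v'\|>\delta$, the bound holds because $e$ is bounded.

With \eqref{EI}, this gives $\|v'\|\le-C(e^\theta)'$ as long as $\|v-v_\infty\|\le\delta$. Choose $k$ such that $\|v(t_k)-v_\infty\|+Ce(t_k)^\theta<\delta$. After $t_k$ the solution stays in this ball and has finite length in $L^2(\Omega)$, so it converges to $v_\infty$. Since $E[v]\to E[v_\infty]$, the convergence holds in $H^2(\Omega)$. The last assertion follows from Theorem~\ref{th:2}(c) and the compactness of the sublevel sets of $E$.
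\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H.~Amann and E.~Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 539--603.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BT} C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973), 10--25.

\bibitem{BL} J.~Bochnak and S.~\L ojasiewicz, \emph{A converse of the Kuiper--Kuo theorem}, in: Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971, 254--261.

\bibitem{BDLS} J.~Bolte, A.~Daniilidis, A.~Lewis and M.~Shiota, \emph{Clarke subgradients of stratifiable functions}, SIAM J. Optim. 18 (2007), 556--572.

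\bibitem{Ch} R.~Chill, \emph{On the \L ojasiewicz--Simon gradient inequality}, J. Funct. Anal. 201 (2003), 572--601.

\bibitem{CG} B.~Climent-Ezquerra and F.~Guill\'en-Gonz\'alez, \emph{Convergence to equilibrium of global weak solutions for a Cahn--Hilliard--Navier--Stokes vesicle model}, arXiv:1505.04127.

\bibitem{CL11} P.~Colli and Ph.~Lauren\c cot, \emph{A phase-field approximation of the Willmore flow with volume constraint}, Interfaces Free Bound. 13 (2011), 341--351.

\bibitem{CL12} P.~Colli and Ph.~Lauren\c cot, \emph{A phase-field approximation of the Willmore flow with volume and area constraints}, SIAM J. Math. Anal. 44 (2012), 3734--3754; arXiv:1204.4274.

\bibitem{CR71} M.~G.~Crandall and P.~H.~Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{CR73} M.~G.~Crandall and P.~H.~Rabinowitz, \emph{Bifurcation, perturbation of simple eigenvalues, and linearized stability}, Arch. Rational Mech. Anal. 52 (1973), 161--180.

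\bibitem{DLW} Q.~Du, C.~Liu and X.~Wang, \emph{A phase field approach in the numerical study of the elastic bending energy for vesicle membranes}, J. Comput. Phys. 198 (2004), 450--468.

\bibitem{FNSS} S.~Fu\v c\'\i k, J.~Ne\v cas, J.~Sou\v cek and V.~Sou\v cek, \emph{Spectral analysis of nonlinear operators}, Lecture Notes in Math. 346, Springer, 1973.

\bibitem{HS} B.~Helffer and M.~Persson Sundqvist, \emph{On nodal domains in Euclidean balls}, Proc. Amer. Math. Soc. 144 (2016), 4777--4791.

\bibitem{KP} K.~Kurdyka and A.~Parusi\'nski, \emph{$w_f$-stratification of subanalytic functions and the \L ojasiewicz inequality}, C. R. Acad. Sci. Paris S\'er. I 318 (1994), 129--133.

\bibitem{Loi} T.~L.~Loi, \emph{Verdier and strict Thom stratifications in o-minimal structures}, Illinois J. Math. 42 (1998), 347--356.

\bibitem{RS} R.~Rossi and G.~Savar\'e, \emph{Gradient flows of non convex functionals in Hilbert spaces and applications}, ESAIM Control Optim. Calc. Var. 12 (2006), 564--614.

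\bibitem{Ru} F.~Rupp, \emph{On the \L ojasiewicz--Simon gradient inequality on submanifolds}, J. Funct. Anal. 279 (2020), 108708; arXiv:1907.09292.

\bibitem{RSS} F.~Rupp, C.~Scharrer and M.~Schlierf, \emph{Gradient flow dynamics for cell membranes in the Canham--Helfrich model}, arXiv:2408.07493.

\bibitem{Si} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{WX} H.~Wu and X.~Xu, \emph{Strong solutions, global regularity, and stability of a hydrodynamic system modeling vesicle and fluid interactions}, SIAM J. Math. Anal. 45 (2013), 181--214.

\bibitem{Zh} S.~Zheng, \emph{Asymptotic behavior of solution to the Cahn--Hilliard equation}, Appl. Anal. 23 (1986), 165--184.

\end{thebibliography}
\end{document}
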